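\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{result}[intro]{Result}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Definition}[intro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LM}{\overline{\mathcal{LM}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

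\title{Psi classes and the unimodality of matroid $h^*$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer-valued function on the flats of a matroid has an Ehrhart polynomial, whose leading term is a volume in the matroid Chow ring. We prove that its $h^*$-vector is unimodal for every loopless matroid, realizable or not, and every strictly submodular function. More precisely, if the rank is $r+1\geq 3$ and $i<j$, then $h_i^*\leq h_j^*$ when $i+j\leq r$ and $h_i^*\geq h_j^*$ when $i+j\geq r+2$. The proof uses a two-parameter family of Riemann--Roch formulas, written in terms of psi classes, in which one parameter can be taken to be the variable of the Ehrhart series. The same formulas show that the $h^*$-polynomial of a lattice generalized permutahedron is bi-$\gamma$-positive whenever the root polytope is a Minkowski summand.
\end{abstract}

\maketitle

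\section{Introduction}

Volumes of generalized permutahedra are degrees of divisors on Losev-Manin spaces. Dastidar and Ross \cite{DR} showed that the psi classes that compute these degrees have counterparts in the Chow ring of any matroid, where they compute volume polynomials. The volume of a lattice polytope is the leading term of its Ehrhart polynomial, and Ehrhart polynomials also extend to matroids, through the Euler characteristic of Larson, Li, Payne, and Proudfoot \cite{LLPP}. Thus the volume of a divisor on a matroid of rank $r+1$ is the sum of the entries of an \emph{$h^*$-vector} $(h_0^*,\dots,h_r^*)$. For divisors that come from submodular functions, these entries are nonnegative, as conjectured by Eur and Larson \cite{EL} and proved by Eur, Fink, and Larson \cite{EFL}.

The next question about an $h^*$-vector is whether it is unimodal. Positivity of the divisor does not guarantee this in general, since unimodality can fail for ample divisors on smooth toric varieties \cite{Ferroni}. Moreover, the Ehrhart polynomials of a general matroid do not come with a polytope that one could triangulate. \emph{We express the $h^*$-polynomial of any divisor on any matroid as a single degree in the Chow ring, and we use this expression to prove that the $h^*$-vectors of strictly submodular divisors are unimodal, with a peak in the middle.}

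\subsection{Summary of results}

Let $\sM=(E,\cL)$ be a loopless matroid of rank $r+1$. Its Chow ring $A^*(\sM)$ has a generator $D_F$ for each $F\in\cL^*=\cL\setminus\{\emptyset,E\}$, and it contains the psi classes
\[
\psi_0=\sum_{G\not\ni e}D_G,\qquad \psi_\infty=\sum_{G\ni e}D_G,\qquad \psi_F^-=\psi_\infty-\sum_{G\supseteq F}D_G,
\]
where the sums are over $G\in\cL^*$ and $e\in E$ is arbitrary. Throughout the paper, functions on sets or flats vanish at $\emptyset$. Such a function $z:\cL\to\Z$ can be written uniquely as $z(G)=-\sum_{\emptyset\neq F\subseteq G}m_F$, with the sum over flats, and it defines the divisor
\[
D_z=\sum_{F\in\cL^*}z(F)D_F-z(E)\psi_\infty=\sum_{F\neq\emptyset}m_F\psi_F^-.
\]

\begin{Definition}\label{def:A}
The \emph{Chern polynomial} and the \emph{Euler characteristic} of $z$ are
\[
C_u(z)=\sum_{j\geq 0}c_j(z)u^j=\prod_{F\neq\emptyset}(1-u\psi_F^-)^{-m_F}
\;\;\;\text{ and }\;\;\;
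\chi(\sM,z)=\deg_\sM\Big(\frac{C_1(z)}{1-\psi_\infty}\Big).
\]
The \emph{$h^*$-polynomial} $h^*(\sM,z;t)=\sum_{i=0}^rh_i^*t^i$ is defined by
\[
\sum_{k\geq 0}\chi(\sM,kz)\,t^k=\frac{h^*(\sM,z;t)}{(1-t)^{r+1}}.
\]
\end{Definition}

This is the Euler characteristic of \cite{LLPP}. For a realizable matroid, it is the Euler characteristic of the line bundle $\mathcal O(D_z)$ on the wonderful variety. For a Boolean matroid and submodular $z$, it counts the lattice points of a generalized permutahedron.

Strict submodularity can be imposed on subsets or on flats, and we allow both.

\begin{Definition}\label{def:B}
A function $z:\cL\to\Z$ is \emph{strictly submodular} if one of the following holds.
\begin{enumerate}
\item[(S1)] It extends to $z:2^E\to\Z$ such that $z(S)+z(T)>z(S\cup T)+z(S\cap T)$ for all incomparable subsets $S$ and $T$.
\item[(S2)] It is strictly increasing, and $z(F)+z(G)>z(F\vee G)+z(F\cap G)$ for all incomparable flats $F$ and $G$.
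\end{enumerate}
\end{Definition}

Condition (S1) says that $D_z$ is the restriction of an integral ample divisor on the Losev-Manin space; these are the integral instances of the Lefschetz classes used in \cite{AHK}. Condition (S2) depends only on the lattice of flats. It holds, for example, for every strictly increasing and strictly concave integer function of the rank. Our main result is the following.

\begin{result}[Theorem~\ref{thm:main} and Proposition~\ref{prop:admissible}]\label{res:main}
Let $\sM$ be a loopless matroid of rank $r+1\geq 3$ and let $z$ be strictly submodular. For $0\leq i<j\leq r$, we have
\[
h_i^*\leq h_j^*\;\text{ if }\;i+j\leq r\qquad\text{ and }\qquad h_i^*\geq h_j^*\;\text{ if }\;i+j\geq r+2.
\]
In particular, the $h^*$-vector is unimodal:
\[
1=h_0^*\leq h_1^*\leq\dots\leq h^*_{\lceil r/2\rceil}\qquad\text{ and }\qquad h^*_{\lfloor r/2\rfloor+1}\geq\dots\geq h_r^*.
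\]
\end{result}

Result~\ref{res:main} compares every two entries except those with $i+j=r+1$, and there both strict inequalities occur (Example~\ref{ex:sharp}). The proof starts from a family of formulas for the Euler characteristic. Below, $\rk$ is the rank function of $\sM$.

\begin{result}[Theorem~\ref{thm:RR}]\label{res:RR}
For any $z:\cL\to\Z$ and any rational numbers $p\neq q$,
\[
\chi(\sM,z)=\frac{1}{(p-q)^r}\deg_\sM\bigg(\frac{C_p(z)}{C_q(z)}\cdot\frac{C_q(\rk)}{(1+q\psi_0)(1-p\psi_\infty)}\bigg).
\]
\end{result}

The key step is to take $p=1$ and to let $q$ be the variable $t$ of the Ehrhart series. The factor $(p-q)^{-r}$ then cancels the powers of $1-t$ that make $h_i^*$ an alternating sum.

\begin{result}[Corollary~\ref{cor:hstar}]\label{res:hstar}
For any $z:\cL\to\Z$,
\[
h^*(\sM,z;t)=\deg_\sM\Bigg(\frac{C_t(z)}{1-\sum_{j\geq 2}(t+\dots+t^{j-1})c_j(z)}\cdot\frac{C_t(\rk)}{(1+t\psi_0)(1-\psi_\infty)}\Bigg).
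\]
\end{result}

For generalized permutahedra, this formula gives more than unimodality. Let $\Delta$ be the standard simplex in $\R^n$, so that the Minkowski sum $\Delta+(-\Delta)$ is the root polytope.

\begin{result}[Theorem~\ref{thm:gamma}]\label{res:gamma}
If $Q\subseteq\R^n$ is a lattice generalized permutahedron, then the $h^*$-polynomial of $Q+\Delta+(-\Delta)$ has the form
\[
\sum_k\gamma_k\,t^k(1+t)^{n-1-2k}+t\sum_k\gamma_k'\,t^k(1+t)^{n-2-2k}\qquad\text{with }\gamma_k,\gamma_k'\geq 0.
\]
\end{result}

For $n\geq 3$, this covers every lattice polytope whose normal fan is that of the permutahedron.

\subsection{Related work}

Matroid $h^*$-vectors were introduced in \cite{EL}, and Eur, Fink, and Larson \cite[Theorem~B]{EFL} proved that they are Macaulay vectors for submodular $z$. That property bounds their growth but does not imply unimodality. Beck, Klivans, and Ross \cite{BKR} have studied the same Euler characteristics through a matroid version of Brion's formula.

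Our Chern classes are the tautological classes of Berget, Eur, Spink, and Tseng \cite{BEST}, extended from rank functions to all set functions. The cases $(p,q)=(1,0)$ and $(0,-1)$ of Result~\ref{res:RR} come from their exceptional Riemann--Roch theorem and its matroid version in \cite{LLPP}. The idea of proving such formulas by substituting into a localization formula is also theirs. What we add is the general M\"obius substitution and the choice $q=t$. The first fraction in Result~\ref{res:hstar} is a form of the Procesi--Stanley series for the characters of the cohomology of Losev-Manin spaces \cite{Stanley}. Result~\ref{res:gamma} uses the $\gamma$-expansion of that series, due to Gessel and Shareshian--Wachs \cite{SW}, and the Schur positivity theorem of Larson and Stapledon \cite{LS}. Result~\ref{res:main} uses neither, and its proof requires no Hodge theory.

In the Boolean case, the closest antecedents are the monotonicity theorems of Adiprasito, Papadakis, and Petrotou \cite{APP} for polytopes with the integer decomposition property. In that case we claim only the $\gamma$-positivity as new. To our knowledge, Result~\ref{res:main} is new for general matroids, even realizable ones.

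Our results do not reach all submodular functions. In particular, we do not settle the conjecture of De Loera, Haws, and K\"oppe \cite{DHK} that matroid base polytopes have unimodal $h^*$-vectors, which is known in rank two \cite{Fu}. Result~\ref{res:hstar} applies to those polytopes, but we use strictness to absorb the factor $(1+t\psi_0)^{-1}$.

\subsection{Outline of the paper}

Section~\ref{sec:LM} treats Losev-Manin spaces. We prove the positivity properties of Chern classes there and then apply them to generalized permutahedra. Section~\ref{sec:matroids} extends the Riemann--Roch formulas to matroids and proves Result~\ref{res:main}. It does not depend on Subsection~\ref{sec:gamma}.

\section{Losev-Manin spaces and Chern classes}\label{sec:LM}

Let $E$ be a set of size $n\geq 1$. All Chow rings have rational coefficients, and the degree of an inhomogeneous class means the degree of its top graded piece.

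\subsection{Chow rings and localization}

The Losev-Manin space $\LM_E$ is the toric variety of the $(n-1)$-dimensional permutahedron. It has a boundary divisor $D_S$ for each $\emptyset\subsetneq S\subsetneq E$. A flag $\F=(\emptyset=S_0\subsetneq\dots\subsetneq S_k=E)$ determines a stratum
\[
X_\F=\prod_{i=1}^k\LM_{S_i\setminus S_{i-1}}
\]
with class $D_\F=D_{S_1}\cdots D_{S_{k-1}}$, and these classes span $A^*(\LM_E)$. The psi classes are defined as in the introduction, with every subset regarded as a flat.

For an ordering $\sigma=(\sigma_1,\dots,\sigma_n)$ of $E$ and variables $(x_e)_{e\in E}$, put
\[
w_\sigma=\prod_{i=1}^{n-1}(x_{\sigma_i}-x_{\sigma_{i+1}}).
\]
A tuple $(f_\sigma)$ of power series, indexed by orderings, is \emph{compatible} if $x_a-x_b$ divides $f_\sigma-f_{\sigma'}$ whenever $\sigma$ and $\sigma'$ differ by swapping adjacent elements $a$ and $b$. We use three standard facts about equivariant Chow rings; see \cite{Brion96} and \cite[Section~2]{BEST}.
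\begin{enumerate}
\item[(L1)] There is a graded ring homomorphism $(f_\sigma)\mapsto[f_\sigma]$ from compatible tuples onto $A^*(\LM_E)$. It kills each constant tuple $x_e$. The divisor $D_S$ is the image of the tuple equal to $x_{\sigma_i}-x_{\sigma_{i+1}}$ if $S=\{\sigma_1,\dots,\sigma_i\}$ for some $i$, and to zero otherwise.
\item[(L2)] The sum $\sum_\sigma f_\sigma/w_\sigma$ is a power series with constant term $\deg[f_\sigma]$.
\item[(L3)] Restriction to $X_\F$ is given by keeping the orderings that have every $S_i$ as an initial segment.
\end{enumerate}
Summing the tuples in (L1) shows that, for $S\neq\emptyset$,
\begin{equation}\label{eq:psi}
\psi_0=[x_{\sigma_1}],\qquad\psi_\infty=-[x_{\sigma_n}],\qquad\psi_S^-=-[x_{\ell(\sigma,S)}],
\end{equation}
where $\ell(\sigma,S)$ is the last element of $S$ in $\sigma$.

A class $\gamma\in A^j(\LM_E)$ is \emph{nef} if it has nonnegative degree on every $j$-dimensional stratum. The fan displacement rule \cite{FS} multiplies these collections of degrees with nonnegative structure constants, so \emph{products of nef classes are nef}.

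\subsection{Chern classes of set functions}

Given $z:2^E\to\Z$ and an ordering $\sigma$, let $v_\sigma(z)\in\Z^E$ be the vector whose $\sigma_i$-th coordinate is $z(\{\sigma_1,\dots,\sigma_i\})-z(\{\sigma_1,\dots,\sigma_{i-1}\})$.

\begin{definition}\label{def:chern}
The Chern classes $c_j(z)\in A^j(\LM_E)$ are defined by
\[
C_u(z)=\sum_{j\geq 0}c_j(z)u^j=\Big[\prod_{e\in E}(1+ux_e)^{v_\sigma(z)_e}\Big].
\]
\end{definition}

The tuple is compatible because swapping adjacent elements changes only the corresponding two coordinates of $v_\sigma(z)$, and preserves their sum. Clearly
\[
C_u(y+z)=C_u(y)C_u(z).
\]
By (L1), we have $c_1(z)=D_z=\sum_Sz(S)D_S-z(E)\psi_\infty$, and $C_u(z)=1$ when $z$ is \emph{modular}, that is, of the form $S\mapsto\sum_{e\in S}a_e$.

Let $\iota$ be the function equal to one on every nonempty set. For $S\neq\emptyset$, let $\delta_S$ be the function equal to one on the sets containing $S$ and to zero elsewhere. By \eqref{eq:psi},
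\begin{equation}\label{eq:basic}
C_u(\iota)=1+u\psi_0\;\;\;\text{ and }\;\;\;C_u(\delta_S)=1-u\psi_S^-.
\end{equation}
The $\delta_S$ form a $\Z$-basis of the set functions, so Definition~\ref{def:chern} agrees with Definition~\ref{def:A}. Lastly, (L3) gives
\begin{equation}\label{eq:restrict}
C_u(z)|_{X_\F}=\prod_{i=1}^kC_u(z_i),\qquad z_i(T)=z(S_{i-1}\cup T)-z(S_{i-1})\;\text{ for }T\subseteq S_i\setminus S_{i-1}.
\end{equation}

Recall that $z$ is \emph{submodular} if $z(S)+z(T)\geq z(S\cup T)+z(S\cap T)$ for all $S$ and $T$.

\begin{proposition}\label{prop:nef}
If $z:2^E\to\Z$ is submodular, then every $c_j(z)$ is nef.
\end{proposition}

\begin{proof}
The functions $z_i$ in \eqref{eq:restrict} are submodular, so it is enough to prove $\deg C_1(z)\geq 0$. We use induction on $n$. The degree is one when $n=1$.

Let $n\geq 2$, fix $e\in E$, and set $x_e=0$ in the sum (L2) for $C_1(z)$. Fix an ordering $\tau$ of $E\setminus e$, and write
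\[
y_i=x_{\tau_i},\qquad T_i=\{\tau_1,\dots,\tau_i\},\qquad\mu_i=z(T_i\cup e)-z(T_i).
\]
Submodularity gives $\mu_0\geq\dots\geq\mu_{n-1}$, and the two extreme values do not depend on $\tau$. For $0\leq i\leq n-1$, let $\sigma^i$ be obtained by inserting $e$ after the first $i$ elements of $\tau$, and let $f_i$ be the entry of the tuple at $\sigma^i$. Then
\[
\frac{w_\tau}{w_{\sigma^i}}=\frac1{y_i}-\frac1{y_{i+1}}\;\;\;\text{ and }\;\;\;f_i=f_{i-1}(1+y_i)^{\mu_{i-1}-\mu_i},
\]
where $1/y_0$ and $1/y_n$ are read as zero. Therefore
\begin{equation}\label{eq:slices}
\sum_{i=0}^{n-1}\frac{f_i}{w_{\sigma^i}}=\frac1{w_\tau}\sum_{i=1}^{n-1}\frac{f_i-f_{i-1}}{y_i}=\frac1{w_\tau}\sum_{i=1}^{n-1}\;\sum_{\mu_i<h\leq\mu_{i-1}}f_{i-1}(1+y_i)^{\mu_{i-1}-h}.
\end{equation}

For an integer $h$ with $\mu_{n-1}<h\leq\mu_0$, define a function on subsets of $E\setminus e$ by
\[
z^h(T)=\min\big(z(T),\,z(T\cup e)-h\big).
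\]
It vanishes at $\emptyset$. It is submodular, because it is the minimum of the submodular function $z-h\delta_{\{e\}}$ over the choice of whether to include $e$. If $\mu_i<h\leq\mu_{i-1}$, then $z^h(T_k)=z(T_k)$ for $k<i$ and $z^h(T_k)=z(T_k\cup e)-h$ for $k\geq i$. The $h$-th term on the right of \eqref{eq:slices} is thus the entry at $\tau$ of the tuple for $C_1(z^h)$. Summing over $\tau$ and taking constant terms gives $\deg C_1(z)=\sum_h\deg C_1(z^h)\geq 0$.
\end{proof}

In particular, $\psi_0$ and all $\psi_S^-$ are nef. We also need one inequality between Chern classes.

\begin{lemma}\label{lem:rank}
If $\rk$ is the rank function of a matroid on $E$ and $m\geq 2$, then the class $c_1(\rk)^2c_{m-2}(\rk)-c_m(\rk)$ is nef.
\end{lemma}

\begin{proof}
Fix an $m$-dimensional stratum. If $c_m(\rk)$ has degree zero on it, we are done by Proposition~\ref{prop:nef}. Otherwise, consider a factor $\LM_T$ of the stratum with $|T|\geq 2$. The corresponding function $\rk_i$ in \eqref{eq:restrict} is the rank function of a minor on $T$, and $c_{|T|-1}(\rk_i)\neq 0$. The vectors $v_\sigma(\rk_i)$ are indicator vectors of bases, so this minor has rank at least $|T|-1$. Its rank is not $|T|$, since $\rk_i$ would then be modular. Thus it has a unique circuit $Z$, and $\rk_i+\delta_Z$ is modular. By \eqref{eq:basic}, we get $C_u(\rk_i)=(1-u\psi_Z^-)^{-1}$.

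On this stratum, $c_j(\rk)$ is therefore the complete homogeneous symmetric polynomial $\mathsf h_j$ in a list of nef divisors. The polynomial $\mathsf h_1^2\mathsf h_{m-2}-\mathsf h_m$ has nonnegative coefficients, which finishes the proof.
\end{proof}

\subsection{Psi classes and lattice points of generalized permutahedra}

The lattice generalized permutahedra \cite{Postnikov} are the polytopes
\[
P(z)=\Big\{v\in\R^E\;\Big|\;\sum_{e\in E}v_e=z(E)\text{ and }\sum_{e\in S}v_e\leq z(S)\text{ for all }S\subseteq E\Big\}
\]
with $z:2^E\to\Z$ submodular. Sums of functions correspond to Minkowski sums, and we have $P(\iota)=\Delta$ and $P(-\delta_E)=-\Delta$. Brion's formula \cite{Brion88}, applied on the fan of $\LM_E$, says that
\begin{equation}\label{eq:brion}
\sum_{v\in P(z)\cap\Z^E}T^v=\sum_\sigma\frac{T^{v_\sigma(z)}}{\prod_{i=1}^{n-1}(1-T_{\sigma_{i+1}}/T_{\sigma_i})}.
\end{equation}

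\begin{proposition}\label{prop:RRLM}
If $z$ is submodular and $p\neq q$ are rational numbers, then
\[
|P(z)\cap\Z^E|=\frac1{(p-q)^{n-1}}\deg\bigg(\frac{C_p(z)}{C_q(z)}\cdot\frac1{(1+q\psi_0)(1-p\psi_\infty)}\bigg).
\]
\end{proposition}

\begin{proof}
Substitute
\begin{equation}\label{eq:mobius}
T_e=\frac{1+px_e}{1+qx_e},\qquad\text{so that}\qquad 1-\frac{T_b}{T_a}=\frac{(p-q)(x_a-x_b)}{(1+px_a)(1+qx_b)}.
\end{equation}
Multiplying over the adjacent pairs of $\sigma$ gives
\begin{equation}\label{eq:denominator}
\frac1{\prod_i(1-T_{\sigma_{i+1}}/T_{\sigma_i})}=\frac{\prod_{e\in E}(1+px_e)(1+qx_e)}{(p-q)^{n-1}}\cdot\frac1{(1+qx_{\sigma_1})(1+px_{\sigma_n})\,w_\sigma}.
\end{equation}
The first factor does not depend on $\sigma$. Now take constant terms in \eqref{eq:brion}, using (L2) and \eqref{eq:psi}.
\end{proof}

To pass to $h^*$-polynomials, define
\[
a(z)=1-\sum_{j\geq 2}(t+\dots+t^{j-1})c_j(z)\;\;\;\text{ and }\;\;\;b(z)=\sum_{j\geq 1}(1+t+\dots+t^{j-1})c_j(z).
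\]
The class $a(z)$ is invertible in $A^*(\LM_E)[t]$, and
\begin{equation}\label{eq:ab}
C_1(z)=a(z)+b(z),\qquad C_t(z)=a(z)+tb(z),\qquad C_t(z)-tC_1(z)=(1-t)a(z).
\end{equation}
Consequently, as power series in $t$,
\begin{equation}\label{eq:geometric}
\sum_{k\geq 0}t^k\,\frac{C_1(kz)}{C_t(kz)}=\frac{C_t(z)}{C_t(z)-tC_1(z)}=\frac{C_t(z)}{(1-t)a(z)}.
\end{equation}

\begin{corollary}\label{cor:hstarLM}
If $P(z)$ has dimension $n-1$, then its $h^*$-polynomial is
\[
\deg\bigg(\frac{C_t(z)}{a(z)(1+t\psi_0)(1-\psi_\infty)}\bigg).
\]
\end{corollary}

\begin{proof}
After multiplication by $(p-q)^{n-1}$, Proposition~\ref{prop:RRLM} is an identity of polynomials in $p$ and $q$. Apply it to $kz$ with $(p,q)=(1,t)$, multiply by $t^k$, and sum using \eqref{eq:geometric}.
\end{proof}

\subsection{Psi classes and $\gamma$-positivity}\label{sec:gamma}

Let $s_\lambda(z)$ be the image of the Schur function $s_\lambda$ under the ring homomorphism that sends each elementary symmetric function $e_j$ to $c_j(z)$. We quote two results.
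\begin{enumerate}
\item[(P1)] \cite[Corollary~1.10]{LS} The Schur coefficients of matroids are nonnegative. That is, if $\sN$ is a connected matroid on $E$ and $|\lambda|=n-1$, then $\deg s_\lambda(\rk_\sN)\geq 0$.
\item[(P2)] (Gessel; see \cite{SW}) If $\mathsf E(u)=\sum_je_ju^j$, then
\[
\frac{(1-t)\mathsf E(u)}{\mathsf E(tu)-t\mathsf E(u)}=1+\sum_{m\geq 1}u^m\sum_{0\leq 2k\leq m-1}\Gamma_{m,k}\,t^k(1+t)^{m-1-2k},
\]
where each $\Gamma_{m,k}$ is a nonnegative combination of Schur functions of degree $m$.
\end{enumerate}
In (P1), the $c_j(\rk_\sN)$ are the Chern classes of the dual tautological subbundle of \cite{BEST}. Statement (P2) is usually given for complete homogeneous symmetric functions, and our form follows by applying the involution $\omega$.

\begin{lemma}\label{lem:schur}
If $z:2^E\to\Z$ is submodular, then every $s_\lambda(z)$ is nef.
\end{lemma}

\begin{proof}
First let $z$ be the rank function of a matroid. For a disconnected matroid, the degree in (P1) is zero, because the class is pulled back from a product of two Losev-Manin spaces of total dimension $n-2$. By \eqref{eq:restrict} and the Littlewood--Richardson rule, the degree of $s_\lambda(z)$ on any stratum is a nonnegative combination of products of such degrees for minors. So it is nonnegative.

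In general, we may add a modular function and assume that $z$ is increasing. Then $z(S)=\rk_\sN(\pi^{-1}(S))$ for some matroid $\sN$ on a set $E'$ and some surjection $\pi:E'\to E$ \cite{Helgason}. The diagonal map $\R^E\to\R^{E'}$ induces a toric morphism $\LM_E\to\LM_{E'}$. Its pullback keeps the orderings that list the fibers of $\pi$ consecutively and sends $x_{e'}$ to $x_{\pi(e')}$. Hence it takes $s_\lambda(\rk_\sN)$ to $s_\lambda(z)$. Nefness is preserved, by the projection formula, because an effective cycle on a toric variety is equivalent to a nonnegative combination of strata.
\end{proof}

\begin{theorem}\label{thm:gamma}
Let $y:2^E\to\Z$ be submodular, and put $\theta=b(y)/a(y)$. The $h^*$-polynomial of $P(y)+\Delta+(-\Delta)$ is
\begin{equation}\label{eq:gamma}
\deg\bigg(\frac{1+t\theta}{1-(1+t)\psi_\infty-t\psi_0\psi_\infty-t(\psi_0+\psi_\infty)\theta}\bigg).
\end{equation}
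It equals $A(t)+tB(t)$, where $A$ is a nonnegative combination of the polynomials $t^k(1+t)^{n-1-2k}$ and $B$ is a nonnegative combination of the polynomials $t^k(1+t)^{n-2-2k}$.
\end{theorem}

\begin{proof}
The polytope is $P(z)$ for $z=y+\iota-\delta_E$, and $C_u(z)=C_u(y)(1+u\psi_0)/(1-u\psi_\infty)$. By Corollary~\ref{cor:hstarLM} and \eqref{eq:ab}, its $h^*$-polynomial is
\[
\deg\bigg(\frac{(1-t)C_t(y)}{C_t(y)(1+t\psi_0)(1-\psi_\infty)-tC_1(y)(1+\psi_0)(1-t\psi_\infty)}\bigg).
\]
Using \eqref{eq:ab} for $y$, the denominator becomes
\[
(1-t)\Big(a(y)\big(1-(1+t)\psi_\infty-t\psi_0\psi_\infty\big)-t\,b(y)(\psi_0+\psi_\infty)\Big),
\]
which proves \eqref{eq:gamma}.

Say that an element of $A^*(\LM_E)[t]$ has \emph{weight $\epsilon$} if it is a sum of terms $\gamma\,t^k(1+t)^{m-\epsilon-2k}$ with $\gamma\in A^m(\LM_E)$ nef and both exponents nonnegative. Weights add under multiplication. By \eqref{eq:ab}, we have $1+\theta=(1-t)C_1(y)/(C_t(y)-tC_1(y))$, so (P2) and Lemma~\ref{lem:schur} show that $\theta$ has weight one. It follows that
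\[
\eta=(1+t)\psi_\infty+t\psi_0\psi_\infty+t(\psi_0+\psi_\infty)\theta
\]
has weight zero, as does $(1-\eta)^{-1}=\sum_k\eta^k$. We may therefore take $A=\deg\big((1-\eta)^{-1}\big)$ and $B=\deg\big(\theta(1-\eta)^{-1}\big)$.
\end{proof}

\begin{example}
For $y=0$, the formula $\deg(\psi_0^k\psi_\infty^{n-1-k})=\binom{n-1}{k}$ turns \eqref{eq:gamma} into the known expansion $\sum_k\binom{n-1-k}{k}\binom{n-1}{k}t^k(1+t)^{n-1-2k}$ for the root polytope. If $n=4$ and $y$ is the rank function of the uniform matroid $U_{2,4}$, the polytope is the standard permutahedron, up to translation, and its $h^*$-polynomial is
\[
1+34t+55t^2+6t^3=\big((1+t)^3+26t(1+t)\big)+t\big(5(1+t)^2+16t\big).
\]
\end{example}

\section{Matroid $h^*$-vectors}\label{sec:matroids}

From now on, $\sM=(E,\cL)$ is a loopless matroid of rank $r+1$ on $n$ elements, with rank function $\rk$ and closure operator $\cl$.

\subsection{Matroid basics}

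\subsubsection{Chow rings}

The Chow ring $A^*(\sM)$ is the quotient of $A^*(\LM_E)$ by the divisors $D_S$ for which $S$ is not a flat. It vanishes above degree $r$, and $\deg_\sM:A^r(\sM)\to\Q$ sends $D_\F$ to one for every complete flag of flats $\F$ \cite{AHK}.

The quotient map sends $\psi_S^-$ to $\psi_{\cl(S)}^-$. Also, $\delta_S$ and $\delta_{\cl(S)}$ agree on flats. By \eqref{eq:basic}, the image of $C_u(z)$ in $A^*(\sM)$ is therefore the Chern polynomial that Definition~\ref{def:A} assigns to $z|_\cL$. We use the same symbols for classes and for their images.

For an ordering $\sigma$, let $B_\sigma$ be the basis with indicator vector $v_\sigma(\rk)$. The next lemma is the description of the Bergman class in \cite{BEST}. We include the proof to fix signs.

\begin{lemma}\label{lem:bergman}
The class $[\sM]=\big[\prod_{e\notin B_\sigma}(-x_e)\big]\in A^{n-r-1}(\LM_E)$ is nef, and
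\[
\deg_\sM(\gamma)=\deg(\gamma\cdot[\sM])\qquad\text{for all }\gamma\in A^*(\LM_E).
\]
\end{lemma}

\begin{proof}
It suffices to show that, for a flag $\F$ with $r+1$ blocks, $\deg(D_\F\cdot[\sM])$ is one if $\F$ is a complete flag of flats and is zero otherwise. By (L3), this degree is the product of the degrees of the analogous classes for the minors on the blocks. For dimension reasons, a factor vanishes unless its minor has rank one. If the minor has a loop $e$, then its tuple is a multiple of the constant tuple $x_e$, and the factor vanishes again. For a loopless minor of rank one on $m$ elements, the tuple is the coefficient of $u^{m-1}$ in $\prod_e(1-ux_e)/(1-ux_{\sigma_1})$. Its class is $\psi_0^{m-1}$, which has degree one. Finally, all the minors are loopless of rank one exactly when $\F$ is a complete flag of flats.
\end{proof}

\subsubsection{Positivity}

We call a class in $A^m(\sM)$ \emph{nef} if it is the image of a nef class on $\LM_E$. We call $z:\cL\to\Z$ \emph{nef} if it extends to a submodular function $2^E\to\Z$. By Proposition~\ref{prop:nef}, nef functions have nef Chern classes.

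An increasing function $z:\cL\to\Z$ that satisfies $z(F)+z(G)\geq z(F\vee G)+z(F\cap G)$ is nef. Indeed, $z\circ\cl$ is submodular, because $\cl(S\cap T)\subseteq\cl(S)\cap\cl(T)$.

A divisor is \emph{effective} if it is a nonnegative combination of the $D_F$. If $z$ is nef, then $D_z$ is effective: subtracting the modular function given by a vertex of $P(z)$ makes $z$ nonnegative and zero at $E$, without changing $D_z$.

Lastly, a class $\gamma\in A^m(\sM)$ is \emph{weakly positive} if $\deg_\sM(\gamma\eta)\geq 0$ for every nef class $\eta\in A^{r-m}(\sM)$. Since $[\sM]$ is nef and products of nef classes are nef, both nef classes and effective divisors are weakly positive. The product of a weakly positive class and a nef class is weakly positive.

\subsection{Riemann--Roch formulas}

We now extend Proposition~\ref{prop:RRLM}.

\begin{theorem}\label{thm:RR}
For any $z:\cL\to\Z$ and any rational numbers $p\neq q$,
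\[
\chi(\sM,z)=\frac{1}{(p-q)^r}\deg_\sM\bigg(\frac{C_p(z)}{C_q(z)}\cdot\frac{C_q(\rk)}{(1+q\psi_0)(1-p\psi_\infty)}\bigg).
\]
\end{theorem}

\begin{proof}
Extend $z$ to $2^E$ in any way, and consider the rational function
\[
\Phi=\sum_\sigma\frac{T^{v_\sigma(z)}\prod_{e\notin B_\sigma}(1-T_e)}{\prod_{i=1}^{n-1}(1-T_{\sigma_{i+1}}/T_{\sigma_i})}.
\]
Under the substitution \eqref{eq:mobius}, we have $1-T_e=(p-q)(-x_e)/(1+qx_e)$. Combining this with \eqref{eq:denominator} gives
\[
\Phi=\frac{\prod_{e\in E}(1+px_e)}{(p-q)^r}\sum_\sigma\frac1{w_\sigma}\prod_{e\in E}\Big(\frac{1+px_e}{1+qx_e}\Big)^{v_\sigma(z)_e}\,\frac{\prod_{e\in B_\sigma}(1+qx_e)\prod_{e\notin B_\sigma}(-x_e)}{(1+qx_{\sigma_1})(1+px_{\sigma_n})}.
\]
By (L2) and Lemma~\ref{lem:bergman}, this is a power series in the $x_e$ whose constant term is the right-hand side of the theorem.

Because $p\neq q$, the substitution \eqref{eq:mobius} is an isomorphism between power series in the $T_e-1$ and power series in the $x_e$, and it preserves constant terms. So $\Phi$ is a power series in the $T_e-1$, and the right-hand side is its constant term, which does not depend on $p$ and $q$. For $(p,q)=(1,0)$, the right-hand side is $\chi(\sM,z)$ by definition.
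\end{proof}

\begin{corollary}\label{cor:hstar}
For any $z:\cL\to\Z$,
\begin{equation}\label{eq:hstar}
h^*(\sM,z;t)=\deg_\sM\bigg(\frac{C_t(z-\iota)\,C_t(\rk)}{a(z)(1-\psi_\infty)}\bigg)
\end{equation}
and
\begin{equation}\label{eq:reversed}
t^rh^*(\sM,z;1/t)=\deg_\sM\bigg(\frac{C_1(z-\iota)\,C_1(\rk)}{a(z)(1-t\psi_\infty)}\bigg).
\end{equation}
\end{corollary}

\begin{proof}
As in Corollary~\ref{cor:hstarLM}, apply Theorem~\ref{thm:RR} to $kz$ with $(p,q)=(1,t)$ and sum using \eqref{eq:geometric}. This gives Result~\ref{res:hstar}, which is \eqref{eq:hstar} because $C_t(z)/(1+t\psi_0)=C_t(z-\iota)$.

For \eqref{eq:reversed}, apply the automorphism of $A^*(\sM)[t^{\pm1}]$ that sends $\gamma f(t)$ to $\gamma\,t^mf(1/t)$ for $\gamma\in A^m(\sM)$. It exchanges $C_t$ and $C_1$, fixes $a(z)$, and sends $1-\psi_\infty$ to $1-t\psi_\infty$.
\end{proof}

\subsection{Strictly submodular functions}

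The proof of unimodality uses only the following properties of $z$.

\begin{definition}
A function $z:\cL\to\Z$ is \emph{admissible} if
\begin{enumerate}
\item the functions $z+\rk-\iota+\delta_E$, $\;z-\iota$, and $z-\rk$ are nef, and
\item when $r\geq 3$, the divisors $D_{z-\iota-\rk}$ and $D_{z-2\rk}$ are effective.
\end{enumerate}
\end{definition}

An admissible function is nef, and it stays admissible after adding any nef function. For a realizable matroid, $D_{\rk-\iota+\delta_E}$ is the canonical class of the wonderful variety, so the first function in (1) represents the adjoint of $D_z$.

\begin{proposition}\label{prop:admissible}
If $r\geq 2$, then every strictly submodular function is admissible.
\end{proposition}

\begin{proof}
Suppose first that $z$ satisfies (S1), and regard it as a function on $2^E$. A function $f$ is submodular if and only if all of the quantities
\[
f(S\cup a)+f(S\cup b)-f(S)-f(S\cup\{a,b\}),\qquad a,b\notin S,\;a\neq b,
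\]
are nonnegative. For $z$, they are at least one, and for $\rk$, they are zero or one. For $\iota$, they are one if $S=\emptyset$ and zero otherwise. For $-\delta_E$, they are one if $S\cup\{a,b\}=E$ and zero otherwise. Since $n\geq 3$, the last two cases do not occur together. This proves (1).

Now let $r\geq 3$, so that $n\geq 4$, and put $\pi(S)=|S|(n-|S|)/2$. The function $z(S)+\binom{|S|}2$ is submodular, and it differs from $z-\pi$ by a rational multiple of $|S|$. Hence $D_z-D_\pi$ is effective. If $f$ is the rank function of any matroid on $E$, then $f(S)\leq\min(|S|,f(E))$, so
\[
f(S)-\frac{f(E)}n|S|\leq\frac{|S|(n-|S|)}n\leq\frac{\pi(S)}2.
\]
Both sides vanish at $E$, so $\frac12D_\pi-D_f$ is effective. Applying this to $f=\iota$ and $f=\rk$ proves (2).

Suppose next that $z$ satisfies (S2). We claim that
\begin{equation}\label{eq:increments}
z(F')-z(F)\geq 1+\rk(E)-\rk(F')\qquad\text{whenever $F'$ covers $F$.}
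\end{equation}
For $F'=E$, this holds because $z$ is strictly increasing. Otherwise, choose $e\notin F'$ and put $G=\cl(F\cup e)$. Then $F'$ and $G$ are incomparable with intersection $F$, and $F'\vee G$ covers $G$. So $z(F')-z(F)>z(F'\vee G)-z(G)$, and \eqref{eq:increments} follows by downward induction on the rank.

Fix incomparable flats $F$ and $G$, and write $s(f)=f(F)+f(G)-f(F\vee G)-f(F\cap G)$. We claim that
\begin{equation}\label{eq:slack}
s(z)\geq\rk(F\vee G)-\rk(G)+2s(\rk)\geq 1+2s(\rk).
\end{equation}
Choose a saturated chain of flats $F\cap G=F_0\subsetneq\dots\subsetneq F_k=F$ and put $G_i=F_i\vee G$, so that
\[
s(z)=\sum_{i=1}^k\big(z(F_i)-z(F_{i-1})-z(G_i)+z(G_{i-1})\big).
\]
There are $\rk(F\vee G)-\rk(G)$ indices with $G_i\neq G_{i-1}$. For these, $F_i$ and $G_{i-1}$ are incomparable, with intersection $F_{i-1}$ and join $G_i$, so the summand is at least one. The other $s(\rk)$ summands are at least two by \eqref{eq:increments}, because $F_i\neq E$. This proves \eqref{eq:slack}.

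Now $s(\iota)$ is one if $F\cap G=\emptyset$ and zero otherwise, while $s(-\delta_E)$ is one if $F\vee G=E$ and zero otherwise. By \eqref{eq:increments} and \eqref{eq:slack}, each of
\[
z-\iota,\qquad z-\rk,\qquad z-\iota-\rk,\qquad z-2\rk+\delta_E
\]
is increasing and has $s\geq 0$, so each is nef. Since $-\delta_E$ is nef, so is $z-2\rk$.

It remains to treat the increasing function $z+\rk-\iota+\delta_E$. The inequality $s\geq 0$ follows from \eqref{eq:slack}, except when $F\cap G=\emptyset$, $F\vee G=E$, and $s(\rk)=0$. In that case, $\rk(F)+\rk(G)=r+1\geq 3$, and we may label the flats so that $\rk(F)\geq 2$. The first inequality of \eqref{eq:slack} then gives $s(z)\geq 2$, as required.
\end{proof}

\subsection{Unimodality}

For integers $0\leq k\leq\ell$, write
\[
[k,\ell]=t^k+t^{k+1}+\dots+t^\ell.
\]
We will expand \eqref{eq:hstar} and \eqref{eq:reversed} in these polynomials while keeping track of their centers. For $\epsilon\geq 0$, let $\cW_\epsilon\subseteq A^*(\sM)[t]$ be the set of finite sums of terms
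\[
\gamma\cdot[k,\ell]\qquad\text{with }\gamma\in A^m(\sM)\text{ weakly positive and }k+\ell\geq m-\epsilon.
\]
Define $\cN_\epsilon\subseteq\cW_\epsilon$ in the same way, with $\gamma$ nef.

\begin{lemma}\label{lem:cones}
These sets have the following properties.
\begin{enumerate}
\item $\cN_\epsilon\cN_{\epsilon'}\subseteq\cN_{\epsilon+\epsilon'}$ and $\cW_\epsilon\cN_{\epsilon'}\subseteq\cW_{\epsilon+\epsilon'}$.
\item If $y$ is a nef function, then $C_t(y)\in\cN_0$, $\;1/a(y)\in\cN_0$, and $b(y)\in\cN_1$.
\item If $\xi\in\cW_\epsilon$ and $\deg_\sM(\xi)=\sum_ig_it^i$, then $g_i\leq g_j$ whenever $i<j$ and $i+j\leq r-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) follows from the identity
\[
[k,\ell]\cdot[k',\ell']=\sum_{i=0}^{\min(\ell-k,\,\ell'-k')}[k+k'+i,\;\ell+\ell'-i].
\]
For (2), the coefficients of the nef class $c_j(y)$ in $C_t(y)$, $1-a(y)$, and $b(y)$ are $[j,j]$, $[1,j-1]$, and $[0,j-1]$, respectively, and $1/a(y)$ is the sum of the powers of $1-a(y)$. For (3), notice that $\deg_\sM(\xi)$ is a nonnegative combination of polynomials $[k,\ell]$ with $k+\ell\geq r-\epsilon$. If such a polynomial contains $t^i$, then $k\leq i<j\leq r-\epsilon-k\leq\ell$, so it also contains $t^j$.
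\end{proof}

\begin{theorem}\label{thm:main}
Let $z:\cL\to\Z$ be admissible, and write $h^*(\sM,z;t)=\sum_ih_i^*t^i$. Then $h_0^*=1$ and, for $0\leq i<j\leq r$,
\begin{enumerate}
\item $h_i^*\leq h_j^*$ if $i+j\leq r$, and
\item $h_i^*\geq h_j^*$ if $i+j\geq r+2$.
\end{enumerate}
In particular, $(h_0^*,\dots,h_r^*)$ is unimodal.
\end{theorem}

\begin{proof}
Setting $t=0$ in \eqref{eq:hstar} gives $h_0^*=\deg_\sM(\psi_\infty^r)=1$. Since $C_t(\delta_E)=1-t\psi_\infty$, we can rewrite \eqref{eq:hstar} as
\[
h^*(\sM,z;t)=\deg_\sM\bigg(C_t(z+\rk-\iota+\delta_E)\cdot\frac1{a(z)}\cdot\frac1{(1-\psi_\infty)(1-t\psi_\infty)}\bigg).
\]
The first two factors lie in $\cN_0$ by Lemma~\ref{lem:cones}(2). So does the third, which equals $\sum_m\psi_\infty^m\cdot[0,m]$. Statement (1) now follows from Lemma~\ref{lem:cones}(3).

For (2), put $x=z-\iota$ and $y=z-\rk$, both of which are nef. We will prove that
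\begin{equation}\label{eq:goal}
\xi=\frac{C_1(x)\,C_1(\rk)}{a(z)}\in\cW_2.
\end{equation}
This is enough. Indeed, $(1-t\psi_\infty)^{-1}\in\cN_0$, so \eqref{eq:reversed} and Lemma~\ref{lem:cones} then give $h^*_{r-i}\leq h^*_{r-j}$ for $i<j$ and $i+j\leq r-2$, which is (2).

We divide each of the two factors in the numerator of $\xi$ by $a(z)$. From $z=x+\iota$, we get $c_j(z)=c_j(x)+\psi_0c_{j-1}(x)$, and hence $a(x)=a(z)+t\psi_0b(x)$. By \eqref{eq:ab},
\begin{equation}\label{eq:first}
\frac{C_1(x)}{a(z)}=1+\frac{(1+t\psi_0)\,b(x)}{a(z)}.
\end{equation}
From $z=y+\rk$, we get
\[
\rho:=a(\rk)-a(z)=\sum_{j\geq 2}\sum_{k=1}^jc_k(y)c_{j-k}(\rk)\cdot[1,j-1]\in\cN_0,
\]
and \eqref{eq:ab} gives
\begin{equation}\label{eq:second}
\frac{C_1(\rk)}{a(z)}=1+\frac{\rho+b(\rk)}{a(z)}.
\end{equation}
Multiplying \eqref{eq:first} by $C_1(\rk)$ and using \eqref{eq:second}, we obtain
\[
\xi=C_1(\rk)+\xi',\qquad\text{where}\qquad\xi'=(1+t\psi_0)\,b(x)\bigg(1+\frac{\rho+b(\rk)}{a(z)}\bigg).
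\]

Expand $1/a(z)$ as a geometric series and multiply out $\xi'$. By Lemma~\ref{lem:cones}, every resulting term lies in $\cN_2$. For each $m\geq 3$, one of the terms coming from $b(x)\rho$ is
\[
\gamma_m\cdot[1,m-2],\qquad\text{where}\qquad\gamma_m=c_1(x)\,c_1(y)\,c_{m-2}(\rk).
\]

It remains to deal with the terms $c_m(\rk)\cdot[0,0]$ of $C_1(\rk)$. For $m\leq 2$, they already lie in $\cN_2$. For $3\leq m\leq r$, we combine them with the terms just singled out:
\begin{equation}\label{eq:absorb}
c_m(\rk)+\gamma_m\cdot[1,m-2]=c_m(\rk)\cdot[0,m-2]+\big(\gamma_m-c_m(\rk)\big)\cdot[1,m-2].
\end{equation}
Moreover,
\begin{align*}
\gamma_m-c_m(\rk)&=D_{z-\iota-\rk}\;c_1(y)\,c_{m-2}(\rk)+D_{z-2\rk}\;c_1(\rk)\,c_{m-2}(\rk)\\
&\qquad+\big(c_1(\rk)^2c_{m-2}(\rk)-c_m(\rk)\big).
\end{align*}
By admissibility, each of the first two summands is an effective divisor times a nef class. The third is nef by Lemma~\ref{lem:rank}. Thus $\gamma_m-c_m(\rk)$ is weakly positive, and \eqref{eq:absorb} lies in $\cW_2$. This proves \eqref{eq:goal}.

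Finally, (1) gives $h_i^*\leq h_{i+1}^*$ for $2i<r$, and (2) gives $h_i^*\geq h_{i+1}^*$ for $2i>r$. So the sequence is unimodal.
\end{proof}

We finish by showing that the case $i+j=r+1$ cannot be added to either half of the theorem.

\begin{example}\label{ex:sharp}
Let $\sM=U_{3,7}$, so that $r=2$. For an integer $N\geq 0$, the function $z(S)=N\iota(S)-\binom{|S|}2$ satisfies (S1). The wonderful variety is the blowup of $\mathbb P^2$ at the $21$ intersection points of seven general lines. Let $H$ be the class of a line and let $E_1,\dots,E_{21}$ be the exceptional curves. The canonical class is $K=-3H+\sum_iE_i$, and
\[
D_z=\sum_{\rk(F)=2}\psi_F^-+N\psi_0=\sum_{i=1}^{21}(H-E_i)+N\Big(6H-\sum_{i=1}^{21}E_i\Big).
\]
We have $h_1^*=\chi(\sM,z)-3$ and $h_2^*=\chi(\sM,-z)$, so Riemann--Roch for surfaces gives
\[
h_1^*-h_2^*=-K\cdot D_z-3=39-3N.
\]
This is positive for $N\leq 12$ and negative for $N\geq 14$.
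\end{example}

\end{document}
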